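# The unavoidable Wigner negativity of stabilizer states in even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In odd local dimension $d$, stabilizer states and Pauli measurements have a positive Wigner representation. In even dimension, a cohomological obstruction rules this out for Wigner functions derived from operator bases. We determine how much negativity is unavoidable. Consider any quasiprobability representation of $n$ qudits with non-negative Pauli effect functions and $2^{o(n^2)}$ phase space points. It may be overcomplete, and it need not have any symmetry. We prove that some stabilizer state then has negativity ($\ell_1$-norm) at least $2^{\eta n-o(n)}$, where $\eta=1/2$ if $d$ is even but not divisible by eight, and $\eta=1$ if $d$ is divisible by eight. Both exponents are optimal, and we attain them with Pauli-covariant operator bases. For qubits, the lower bound holds for almost all stabilizer states. We also show that, in every even dimension, a hidden variable model needs $n^2/8-O(n)$ bits to predict a single Pauli measurement with success probability bounded away from one half.

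## 1 Introduction

Negative quasiprobability is one of the oldest signatures of quantum behaviour. In quantum computation with magic states (QCM) [1] it has an algorithmic meaning. A non-negative Wigner function permits classical simulation by sampling [2, 3]. When there is negativity, the cost of sampling is governed by the $\ell_1$-norm of the Wigner function [4].

For this norm to measure magic, it should be small on stabilizer states. In odd dimension, Gross' Wigner function [5] gives all of them the minimal value one. Even dimension is subject to no-go theorems [6, 7, 8]. Our starting point is the theorem of Raussendorf, Okay, Zurel and Feldmann [8]. They show that a Pauli-covariant Wigner function from an operator basis can represent Pauli measurement positively if and only if a cohomology class $[\beta]$ vanishes, and that $[\beta]\neq0$ for all even $d$ and $n\ge2$.

This theorem leaves two ways out. First, the negativity it forces could be small. An $\ell_1$-norm polynomial in $n$ would be harmless for simulation. Second, a moderately overcomplete phase space could remove the negativity. For qubits, phase spaces with $2^{\Theta(n^2)}$ points are known to do so [9, 10].

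In this paper we close both routes. On every phase space with $2^{o(n^2)}$ points, stabilizer states have exponentially large negativity, and we find the optimal exponent for every $d$ (Theorem 1). The answer separates the even dimensions into two classes, according to whether eight divides $d$. The condition $[\beta]\ne0$ does not distinguish them.

The closest quantitative results known to us concern qubits, and bound quantities other than negativity.

- Karanjai, Wallman and Bartlett [11] give a memory lower bound of about $n^2/2$ bits for the exact simulation of *sequences* of Pauli measurements.
- Anselm, Ding, Gilboa and Grewal [12] prove one-way communication lower bounds, exact and with bounded error, for producing a full $n$-bit measurement outcome of a stabilizer state. Their exact bound is $(1/4-o(1))n^2$.
- Bankston [13] shows that a consistent assignment of outcomes covers at most a fraction $2^{-n+O(1)}$ of the maximal Pauli contexts.

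Our method gives a quadratic memory bound for a *single* Pauli measurement, in all even dimensions and even for exponentially small advantage (Corollary 1). It also improves Bankston's bound to $2^{-n^2/8+O(n)}$ (Corollary 2).

The main tool is a bound on all even moments of $\langle\psi|A|\psi\rangle$, for a phase point operator $A$ and a random stabilizer state $\psi$. It is well known that such moments are organized by self-dual codes [14, 15]. The new step is an estimate of the contribution of each code, which uses a discrete Brascamp–Lieb inequality [16] and is specific to characteristic two.

**Outline.** Section 2 collects background material. Section 3 defines the representations under study and states Theorem 1. Section 4 proves the lower bounds (Theorem 2). Section 5 constructs Wigner functions that match them (Theorem 3) and examines the trade-off between size and negativity (Theorem 4). Section 6 draws the consequences for hidden variable models, and Section 7 concludes.

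## 2 Background

All logarithms are to base two.

### 2.1 Pauli operators and stabilizer states

Let $\omega=e^{2\pi i/d}$. For $x,y,z\in\mathbb Z_d^n$, set $X(x)|y\rangle=|y+x\rangle$ and $Z(z)|y\rangle=\omega^{z\cdot y}|y\rangle$. The Pauli operator with label $a=(x,z)\in E:=\mathbb Z_d^{2n}$ is $T_a\propto X(x)Z(z)$, with phases such that $T_a^d=I$ and $T_0=I$. For $b=(x',z')$,

$$T_aT_b=\omega^{[a,b]}T_bT_a,\qquad [a,b]=z\cdot x'-x\cdot z' .$$

The projector onto the eigenvalue $\omega^s$ of $T_a$ is $\Pi_{a,s}=\frac1d\sum_{k=0}^{d-1}\omega^{-ks}T_a^k$.

A *Lagrangian* is a subgroup $L\subset E$ with $L=L^\perp$. It has $d^n$ elements, and need not be a free module. The joint eigenvectors of $\{T_a: a\in L\}$ form an orthonormal basis and are called *stabilizer states*. They satisfy $\langle\psi|T_a|\psi\rangle=0$ for $a\notin L$.

We will use the quadratic phase states

$$|\psi_q\rangle=d^{-n/2}\sum_{y\in\mathbb Z_d^n}\omega^{q(y)}|y\rangle,\qquad q(y)=y^TQy+l\cdot y. \tag{1}$$

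With $B=Q+Q^T$, the state $\psi_q$ is an eigenvector of every $X(x)Z(Bx)$, so it is a stabilizer state. By *random* $q$ we mean that $Q\in\mathbb Z_d^{n\times n}$ and $l\in\mathbb Z_d^n$ are uniform and independent.

### 2.2 The cohomological obstruction

For commuting Pauli operators, the relation $T_aT_b=\omega^{\beta(a,b)}T_{a+b}$ defines a cocycle $\beta$. Its class $[\beta]$ is zero if there is a function $r:E\to\mathbb Z_d$ with $\beta(a,b)=r_a+r_b-r_{a+b}$ for all commuting pairs.

Ref. [8] considers expansions $\rho=\sum_vW_\rho(v)A_v$ in an operator basis, subject to the Stratonovich–Weyl criteria of reality, standardization, Pauli covariance and traciality. Pauli measurement is positively represented if

- **(a)** all effect functions $v\mapsto\operatorname{Tr}(\Pi_{a,s}A_v)$ are non-negative, and
- **(b)** non-negativity of $W_\rho$ is preserved under Pauli measurement.

Theorems 7 and 8 of [8] say that this can be achieved exactly when $[\beta]=0$, and hence not for even $d$ and $n\geq2$.

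By Pauli covariance, the maximally mixed state has a constant Wigner function. Every stabilizer state can be obtained from it by Pauli measurements. Condition (b) therefore implies that $W_\psi\ge0$ for all stabilizer states. We will keep (a), and measure by how much this consequence of (b) fails.

### 2.3 Self-dual codes and the Brascamp–Lieb inequality

A subspace $C\subset\mathbb F_2^{2t}$ is *self-orthogonal* if $C\subset C^\perp$ for the dot product, and *self-dual* if $C=C^\perp$. Every self-orthogonal code of length $2t$ lies in a self-dual one, and the number of self-dual codes is [17, Ch. 19]

$$\prod_{j=1}^{t-1}(2^j+1)\le 3\cdot2^{t(t-1)/2}. \tag{2}$$

**Lemma 1** (Christ [16]). *Let $\pi_i:G\to G_i$, $i=1,\dots,t$, be homomorphisms of finite abelian groups. Let $K$ be the maximum of $|U|\prod_i|\pi_iU|^{-1/2}$ over all subgroups $U\subset G$. Then, for all $m\geq1$ and all $f_i:G_i^m\to[0,\infty)$,*

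$$\sum_{g\in G^m}\prod_{i=1}^tf_i(\pi_ig)\le K^m\prod_{i=1}^t\|f_i\|_2 .$$

Here $\pi_i$ acts componentwise, and the norms refer to counting measure. The case $m=1$ is Theorem 1.1 of [16] with all exponents equal to $1/2$. A short proof is included in Appendix A.

## 3 Wigner functions on arbitrary phase spaces

**Definition 1.** *A phase space of size $N$ is a family $\{A_v\}_{v\in V}$, $|V|=N$, of unit-trace operators satisfying condition (a). The negativity of a state $\rho$ is*

$$\nu(\rho)=\min\Big\{\sum_v|W(v)|\;:\;\rho=\sum_vW(v)A_v\Big\},$$

*with $\nu(\rho)=\infty$ if there is no such expansion.*

Thus $\nu(\rho)\ge1$, with equality exactly when $\rho$ has a non-negative Wigner function. We assume no linear independence, covariance or product structure.

The projectors $\Pi_{a,s}$ span all operators, so (a) makes each $A_v$ Hermitian. Moreover, $\operatorname{Tr}(A_vT_a)$ is a convex combination of roots of unity. Hence each $A_v$ is *Pauli-bounded*, by which we mean

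$$A=A^\dagger,\qquad|\operatorname{Tr}(AT_a)|\le1\quad\forall a\in E. \tag{3}$$

For operator bases, the qualitative obstruction does not depend on covariance. This follows from the standard link between negativity and contextuality [18], and we record it because it covers small $n$.

**Observation 1.** *If a phase space is an operator basis and $\nu(\psi)=1$ for all stabilizer states, then $[\beta]=0$.*

*Proof of Observation 1.* Fix $v$ with $W_{I/d^n}(v)>0$. By linearity, every Lagrangian $L$ has an eigenstate $\psi$ with $W_\psi(v)>0$. For $a\in L$, the eigenvalue $\langle\psi|T_a|\psi\rangle$ has modulus one and is a convex combination of the numbers $\operatorname{Tr}(A_wT_a)$. By (3), it equals $\operatorname{Tr}(A_vT_a)=:\omega^{r_a}$. Any commuting pair lies in a Lagrangian, so $\beta(a,b)=r_a+r_b-r_{a+b}$. $\Box$

Our main result gives the size of the violation. Define

$$\eta(d)=\begin{cases}0,& d\text{ odd},\\ 1/2,& d\text{ even and }8\nmid d,\\ 1,&8\mid d.\end{cases}$$

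**Theorem 1.** *Fix $d\ge2$.*

*(i) For every sequence of $n$-qudit phase spaces of size $2^{o(n^2)}$, the largest negativity of a stabilizer state is at least $2^{\eta(d)n-o(n)}$.*

*(ii) For every $n$ there is a phase space of size $d^{2n}$ on which all stabilizer states have negativity at most $(2d+1)\,2^{\eta(d)n}$.*

## 4 Lower bounds on negativity

### 4.1 How negative must stabilizer states be?

For a divisor $e$ of $d$, the isometry $\iota_e|y\rangle=|(d/e)y\rangle$ encodes $n$ systems with $e$ levels into $n$ systems with $d$ levels. If $P=X(x)Z(z)$ acts on the smaller system, then $\hat P=X((d/e)x)Z(z)$ satisfies $\hat P\iota_e=\iota_eP$. The projector $\iota_e\iota_e^\dagger$ is the average of the $(d/e)^n$ operators $Z(ew)$. It follows that $\iota_e$ maps stabilizer states to stabilizer states.

**Theorem 2.** *Consider an $n$-qudit phase space of size $N$. Let $0<\epsilon\le1$ and $\ell=\log(3N/\epsilon)$.*

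*(i) If $d$ is even and $q$ is random over $\mathbb Z_2$, then with probability greater than $1-\epsilon$,*

$$\log\nu(\iota_2\psi_q)\ge\frac{n-1}2-\sqrt{2\ell}.$$

*For $d=2$, the same bound holds for a uniformly random stabilizer state.*

*(ii) If $8\mid d$ and $q$ is random over $\mathbb Z_8$, then with probability greater than $1-\epsilon$,*

$$\log\nu(\iota_8\psi_q)\ge n-6-\sqrt{12\ell}.$$

In particular, in any even dimension, a phase space on which all stabilizer states are non-negative has at least $\frac13\,2^{(n-1)^2/8}$ points.

*Remark:* The proof uses only (3). By rescaling, the bounds therefore hold for any Hermitian family $\{A_v\}$, with $\nu$ replaced by $\nu\cdot\max_{v,a}|\operatorname{Tr}(A_vT_a)|$. Moving the negativity from the states into the effects does not help.

Theorem 2 rests on the following moment bounds.

**Lemma 2.** *Let $A$ be Pauli-bounded, and let $t\ge2$ be even. For random $q$,*

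$$\mathbb E\,\langle\psi_q|A|\psi_q\rangle^t\le3\cdot2^{t(t-1)/2-nt/2}\qquad\text{if } d=2, \tag{4}$$

$$\mathbb E\,\langle\psi_q|A|\psi_q\rangle^t\le3\cdot2^{3t^2-nt}\qquad\text{if } d=8. \tag{5}$$

Both bounds come from one inequality about codes. Group the coordinates of $\mathbb F_2^{2t}$ into $t$ pairs. For a code $C$, identify $C^m$ with the set of $2t\times m$ matrices whose columns lie in $C$. Denote the $i$-th pair of rows of such a matrix by $y_i',y_i\in\mathbb F_2^m$.

**Lemma 3.** *Let $C\subset\mathbb F_2^{2t}$ be self-orthogonal. Let $f_1,\dots,f_t:\mathbb F_2^m\times\mathbb F_2^m\to[0,\infty)$ satisfy*

$$\sum_yf_i(y+x,y)^2\le1\qquad\forall x\in\mathbb F_2^m. \tag{6}$$

*Then*

$$\sum_{C^m}\ \prod_{i=1}^tf_i(y_i',y_i)\le2^{mt/2},$$

*and the same holds for the sum over any translate of $C^m$.*

### 4.2 Characteristic two vs. odd characteristic

*Proof of Lemma 3.* Condition (6) is invariant under translating the arguments of $f_i$, so it suffices to treat $C^m$ itself. Let $\pi_i:C\to\mathbb F_2^2$ be the projection onto the $i$-th pair. Choose a subspace $U\subset C$ that maximizes

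$$\Delta(U)=\dim U-\tfrac12\sum_i\dim\pi_iU .$$

Let $J$ be the set of $i$ for which $\pi_iU$ is the diagonal line $\{(0,0),(1,1)\}$. Let $U_0\subset U$ consist of the vectors that vanish on all pairs outside $J$.

The diagonal is the only subspace of $\mathbb F_2^2$ on which the dot product is degenerate. So the dot product is nondegenerate on $\bigoplus_{i\notin J}\pi_iU$. The projection of $U$ into this space has kernel $U_0$. Its image is self-orthogonal, because the pairs in $J$ contribute zero to all dot products within $U$. Hence $\dim U-\dim U_0\le\frac12\sum_{i\notin J}\dim\pi_iU$, which means that

$$\Delta(U)\le\dim U_0-|J|/2. \tag{7}$$

Next, let $\kappa:C\to\mathbb F_2^J$ add the two entries of each pair in $J$. A vector $u\in U_0$ has pairs $(u_i,u_i)$ for $i\in J$, and every $c\in C$ satisfies $0=c\cdot u=\sum_{i\in J}u_i\kappa(c)_i$. Therefore

$$\dim\kappa(C)\le|J|-\dim U_0. \tag{8}$$

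Split $C^m$ into its $2^{m\dim\kappa(C)}$ cosets modulo $(\ker\kappa)^m$. On each coset, $y_i'+y_i$ is constant for $i\in J$. For these $i$ we may restrict $f_i$ accordingly, and by (6) the restriction has norm at most $1$. For $i\notin J$, summing (6) over $x$ gives $\|f_i\|_2\le2^{m/2}$.

Now apply Lemma 1 to each coset, with $G=\ker\kappa$. By the choice of $U$, its constant satisfies $K\le2^{\Delta(U)}$. The logarithm of the whole sum is thus at most

$$m\Big(\dim\kappa(C)+\Delta(U)+\frac{t-|J|}2\Big).$$

By (7) and (8), this is at most $mt/2$. $\Box$

*Remark:* In odd characteristic, the relevant quadratic form on a pair is $y^2-y'^2$. It has a second isotropic line, $y'=-y$, on which (6) gives no saving. This line is the support of the parity operator, which is Gross' phase point operator at the origin. In characteristic two, the two lines coincide.

*Proof of Lemma 2, Eq. (4).* Set $f(y',y)=|\langle y'|A|y\rangle|$. By Parseval's identity and (3),

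$$\sum_yf(y+x,y)^2=2^{-n}\sum_z\big|\operatorname{Tr}\big(A\,(X(x)Z(z))^\dagger\big)\big|^2\le1. \tag{9}$$

Expanding the $t$-th power gives

$$\mathbb E\,\langle\psi_q|A|\psi_q\rangle^t=2^{-nt}\sum_{Y}\prod_{i=1}^t\langle y_i'|A|y_i\rangle\;\mathbb E\,(-1)^{\sum_i(q(y_i)+q(y_i'))},$$

where $Y$ runs over the binary $2t\times n$ matrices with rows $y_i',y_i$. The average over $Q$ vanishes unless $Y^TY=0$. In that case, the columns of $Y$ lie in a common self-dual code. By Lemma 3, each such code contributes at most $2^{-nt}\,2^{nt/2}$ in absolute value. Summing over the codes with (2) gives (4). $\Box$

### 4.3 Dimension eight

For $d=8$ we work in a finite Zak basis [19]. After fixing the lowest binary digit of each position, we apply Lemma 3 to the remaining $2n$ bits.

*Proof of Lemma 2, Eq. (5).* For $u,h,p\in\{0,1\}^n$ define the orthonormal basis

$$|u,h,p\rangle=2^{-n/2}\sum_{w\in\{0,1\}^n}(-1)^{p\cdot w}|u+2h+4w\rangle .$$

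*Step 1: Matrix elements.* This basis diagonalizes the group of $8^n$ operators $X(4x)Z(2z)$, and each character of that group occurs once. Label the basis vectors by $\lambda=(u+2h,p)\in\mathbb Z_4^n\times\mathbb Z_2^n$. Up to a phase, $X(x)Z(z)$ shifts $\lambda$ by $(x\bmod4,\,z\bmod2)$. Parseval's identity on the diagonal group gives, as in (9),

$$\sum_\lambda|\langle\lambda+\delta|A|\lambda\rangle|^2\le1\qquad\forall\delta\in\mathbb Z_4^n\times\mathbb Z_2^n.$$

For fixed $u$ and $u'$, the difference of two labels is determined by $(h'+h,\,p'+p)\bmod 2$. So $|\langle u',h',p'|A|u,h,p\rangle|$, as a function of $(h',p')$ and $(h,p)$, satisfies (6) with $m=2n$.

*Step 2: Expansion of the moment.* For $y=u+2h$ we have $q(y+4w)\equiv q(y)+4w\cdot(Bu+l)\pmod 8$. Hence

$$\langle u,h,p|\psi_q\rangle=2^{-n}\,\omega^{q(u+2h)}\,\mathbf 1[p\equiv Bu+l\bmod2].$$

The $t$-th power of $\langle\psi_q|A|\psi_q\rangle$ is a sum over $2t$ labels $(u_j,h_j,p_j)$. We collect them as the rows of three $2t\times n$ matrices $\mathbf u,\mathbf h,\mathbf p$. Put $y_j=u_j+2h_j$, and let $\varepsilon_j=+1$ for the $t$ kets and $\varepsilon_j=-1$ for the $t$ bras. Then

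$$\mathbb E\,\langle\psi_q|A|\psi_q\rangle^t\le4^{-nt}\sum_{\mathbf u,\mathbf h,\mathbf p}|\Gamma(\mathbf u,\mathbf h,\mathbf p)|\prod_{i=1}^t|\langle u_i',h_i',p_i'|A|u_i,h_i,p_i\rangle|, \tag{10}$$

where

$$\Gamma=\mathbb E\Big[\omega^{\sum_j\varepsilon_jq(y_j)}\;\mathbf 1[p_j\equiv Bu_j+l\bmod2\ \ \forall j]\Big].$$

Let $C_0\subset\mathbb F_2^{2t}$ be spanned by the columns of $\mathbf u$ and the all-ones vector, and let $r=\dim C_0$. If $\Gamma\ne0$, the indicator forces the columns of $\mathbf p$ to lie in $C_0$.

Modulo two, $B$ is a uniformly random alternating matrix, and the differences $u_j-u_1$ span a space of dimension $r-1$. The indicator prescribes $B$ on this space, which amounts to $\sum_{k=1}^{r-1}(n-k)$ independent binary conditions. It then prescribes $l\bmod 2$. Therefore

$$|\Gamma|\le2^{-nr+r(r-1)/2}. \tag{11}$$

*Step 3: The support of $\Gamma$.* Suppose $\Gamma\neq0$. Let $q'$ be a polynomial of the form (1) whose data satisfy $B'u_j+l'\equiv0\pmod2$ for all $j$. The substitution $q\mapsto q+q'$ preserves both the distribution of $q$ and the indicator. Hence

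$$\sum_j\varepsilon_jq'(y_j)\equiv0\pmod8. \tag{12}$$

We may also allow a constant term in $q'$, since $\sum_j\varepsilon_j=0$.

Call $\xi\in\mathbb Z^n$ *admissible* if all $\xi\cdot u_j$ are even. For such $\xi$, define

$$\alpha(\xi)=\big(\tfrac12\,\xi\cdot y_j\big)_j=\tfrac12\mathbf u\xi+\mathbf h\xi\pmod 2 .$$

Let $\xi,\xi'$ be admissible, and let $\phi,\phi'$ be affine functions with integer coefficients. Note that $C_0$ consists of the vectors $(\phi(u_j))_j\bmod2$. Eq. (12) applies to the following three polynomials.

- $q'=4\phi(y)\phi'(y)$ shows that $C_0$ is self-orthogonal. In particular, $r\le t$.
- $q'=2\phi(y)(\xi\cdot y)$ shows that $\alpha(\xi)$ is orthogonal to $C_0$.
- $q'=(\xi\cdot y)(\xi'\cdot y)$ shows that $\alpha(\xi)\cdot\alpha(\xi')=0$.

The first two are allowed because all their coefficients are even. The third is allowed because $l'=0$ and $B'u_j=\xi(\xi'\cdot u_j)+\xi'(\xi\cdot u_j)$ is even. Consequently, some self-dual code $C$ contains $C_0$ and all $\alpha(\xi)$.

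*Step 4: Counting.* Fix $C$ and $\mathbf u$ with $C_0\subset C$. Suppose that $\mathbf h$ and $\mathbf h^\circ$ both place all $\alpha(\xi)$ in $C$. Then the linear map $\mathbb F_2^n\to\mathbb F_2^{2t}/C$ induced by $\mathbf h-\mathbf h^\circ$ vanishes on the kernel of $\mathbf u$. That kernel has codimension at most $t$, and the target has dimension $t$, so there are at most $2^{t^2}$ such maps.

The relevant pairs $(\mathbf h,\mathbf p)$ therefore lie in at most $2^{t^2}$ translates of $C^{2n}$. By Step 1 and Lemma 3, the products in (10) sum to at most $2^{nt}$ on each translate.

The number of choices for $C$ is bounded by (2). Each $C$ has at most $2^{t^2}$ subspaces $C_0$, and each $C_0$ arises from at most $2^{nr}$ matrices $\mathbf u$. This last factor cancels the $2^{-nr}$ in (11). Altogether, (10) is at most

$$4^{-nt}\cdot3\cdot2^{t(t-1)/2}\cdot2^{t^2}\cdot2^{t(t-1)/2}\cdot2^{t^2}\cdot2^{nt}\le3\cdot2^{3t^2-nt}.\qquad\Box$$

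### 4.4 From moments to negativity

*Proof of Theorem 2.* Let $e=2$ in case (i) and $e=8$ in case (ii). The operators $A_v'=\iota_e^\dagger A_v\iota_e$ are Pauli-bounded. Indeed, $\operatorname{Tr}(A_v'P)=\operatorname{Tr}(A_v\hat P\iota_e\iota_e^\dagger)$ is an average of numbers of modulus at most one.

Write $\psi=\iota_e\psi_q$. Any expansion $|\psi\rangle\langle\psi|=\sum_vW(v)A_v$ gives

$$1=\sum_vW(v)\langle\psi_q|A_v'|\psi_q\rangle\le\sum_v|W(v)|\cdot\max_v|\langle\psi_q|A_v'|\psi_q\rangle| .$$

For even $t$ it follows that $\nu(\psi)^{-t}\le\sum_v\langle\psi_q|A_v'|\psi_q\rangle^t$. By Lemma 2 and Markov's inequality, with probability greater than $1-\epsilon$,

$$\log\nu(\psi)\ge\frac n2-\frac{t-1}2-\frac\ell t\quad\text{in case (i)},\qquad\log\nu(\psi)\ge n-3t-\frac\ell t\quad\text{in case (ii)}.$$

The stated bounds follow by taking for $t$ the even integer in $[\sqrt{2\ell},\sqrt{2\ell}+2)$ and in $[\sqrt{\ell/3},\sqrt{\ell/3}+2)$, respectively.

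For $d=2$, condition (3) is invariant under Clifford conjugation, and the Clifford group acts transitively on stabilizer states. Averaging (4) over that group shows that (4) also holds for a uniformly random stabilizer state. The rest of the argument is unchanged. $\Box$

## 5 Wigner functions of optimal negativity

### 5.1 Existence in every dimension

**Theorem 3.** *For all $d\ge2$ and $n\geq1$, there is an operator basis that satisfies the Stratonovich–Weyl criteria and condition (a), and for which every stabilizer state has $\nu(\psi)\le(2d+1)\,2^{\eta(d)n}$.*

The construction is a choice of phases. A *gauge* is a family of unitaries $D_a\propto T_a$ with $D_0=I$ and $D_a^\dagger=D_{-a}$. It defines the operators

$$A_v^\circ=d^{-n}\sum_{a\in E}\omega^{[v,a]}D_a=T_vA_0^\circ T_v^\dagger,\qquad v\in\mathbb Z_d^{2n}. \tag{13}$$

They are Hermitian, have unit trace, and satisfy $\operatorname{Tr}(A_v^\circ A_w^\circ)=d^n\delta_{vw}$.

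Let $\psi$ be a stabilizer state with Lagrangian $L$, and let $s(a)=\langle\psi|D_a|\psi\rangle$ for $a\in L$. The coefficients of $\psi$ in the basis (13) are $W^\circ_\psi(v)=d^{-2n}\sum_{a\in L}\omega^{[v,a]}s(a)$. Each character of $L$ arises from $d^n$ points $v$, so

$$\sum_v|W_\psi^\circ(v)|=\|\hat s\|_1,\qquad\hat s(\chi):=\frac1{|L|}\sum_{a\in L}s(a)\overline{\chi(a)} . \tag{14}$$

This norm is small when $s$ is multiplicative along a large subgroup.

**Lemma 4.** *Let $R\subset L_0\subset L$ be finite abelian groups. Let $g:L\to\mathbb C$ be supported on one coset of $L_0$, with $|g|\le1$. Suppose there is a character $\chi$ of $R$ with $g(a+b)=g(a)\chi(b)$ for all $a\in L$ and $b\in R$. Then $\|\hat g\|_1\le|L_0/R|^{1/2}$.*

*Proof of Lemma 4.* The transform $\hat g$ is supported on the $|L/R|$ characters that extend $\chi$. Parseval's identity gives $\|\hat g\|_2^2\le|L_0|/|L|$. The claim follows by the Cauchy–Schwarz inequality. $\Box$

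*Proof of Theorem 3.* We first find a gauge in which $\|\hat s\|_1\le2^{\eta(d)n}$ for all stabilizer states, and then enforce condition (a).

*(i) The case $8\nmid d$.* We construct a gauge such that

$$D_{a+b}=D_aD_b\qquad\text{whenever } b\in2E\text{ and }[a,b]=0. \tag{15}$$

For odd $d$, Gross' choice $D_a=\omega^{2^{-1}x\cdot z}X(x)Z(z)$ has this property. For $d=2$ we have $2E=0$, and the Hermitian Pauli operators suffice.

Let $d=4$. For $b=(x,z)\in2E$, set $D_b=X(x)Z(z)$. These operators form a representation of $2E$. In each other coset of $2E$, choose a representative $u$ and a phase such that $D_u^2=D_{2u}$. For $b\in 2E$ define

$$D_{u+b}=\begin{cases}D_uD_b,&[u,b]=0,\\ iD_uD_b,&[u,b]=2.\end{cases}$$

The symplectic form vanishes on $2E$, so (15) holds. In both cases of the definition, $D_{u+b}^2=D_{2u}$, and hence $D_a^2=D_{2a}$ for all $a$. With (15) this gives $D_{-a}=D_aD_{2a}=D_a^3=D_a^\dagger$, as required of a gauge.

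In the remaining cases, $d=ed'$ with $e\in\{2,4\}$ and $d'$ odd. By the Chinese remainder theorem, each Pauli operator is, up to a phase, the tensor product of an $e$-level and a $d'$-level Pauli operator. Two such products commute only if both pairs of factors do, because $e$ and $d'$ are coprime. The tensor product of the gauges above therefore satisfies (15).

By (15), Lemma 4 applies to $s$ with $L_0=L$ and $R=L\cap2E$. For odd $d$, the quotient $L/R$ is trivial. For even $d$, it is an isotropic subspace of $E/2E\cong\mathbb F_2^{2n}$, so $|L/R|\le2^n$. In both cases $\|\hat s\|_1\le2^{\eta(d)n}$.

*(ii) The case $8\mid d$.* Let $\mu=e^{i\pi/d}$. For integer vectors $a=(x,z)$, consider the usual Weyl operators $S_a=\mu^{x\cdot z}X(x)Z(z)$. With the symplectic form evaluated over the integers,

$$S_aS_b=\mu^{[a,b]}S_{a+b},\qquad S_{a+dc}=(-1)^{[a,c]}S_a .$$

Let $u(a)\in\{0,1\}^{2n}$ be the reduction of $a$ modulo two, and set

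$$D_a=\mu^{[u(a),a]}S_a .$$

Under $a\mapsto a+dc$ the two signs cancel, so $D_a$ depends only on $a\bmod d$. Also $D_{-a}=D_a^\dagger$, so this is a gauge.

If $a$ and $b$ represent elements of $L$, then $\mu^{[a,2b]}=1$, and therefore $D_{a+2b}=\omega^{[u(a),b]}D_aD_{2b}$. Thus $s(a+2b)/s(a)$ depends on $a$ only through $u(a)$. On each coset of $L_0=L\cap2E$, this ratio is consequently a character of $R=2L$.

Let the image of $L$ in $E/2E$ have dimension $r$, so that $|L/L_0|=2^r$. The order of $L/2L$ equals the order of the kernel of multiplication by two on $L$. This kernel consists of the vectors $(d/2)c$ in $L=L^\perp$. They correspond to the $c\in\mathbb F_2^{2n}$ that are orthogonal to the image of $L$. Hence $|L/2L|=2^{2n-r}$, and $|L_0/R|=2^{2n-2r}$.

Write $s$ as the sum of its restrictions to the $2^r$ cosets of $L_0$. Lemma 4 gives $\|\hat s\|_1\le2^r\cdot2^{n-r}=2^n$.

*(iii) Non-negative effects.* With $\rho_*=I/d^n$, set

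$$A_v=\frac{A_v^\circ+d\rho_*}{d+1}.$$

Since $A_v^\circ$ is Pauli-bounded, $\operatorname{Tr}(\Pi_{a,s}A_v^\circ)\ge-1$. The operator $T_a$ has at most $d$ eigenspaces, and Pauli conjugation permutes them transitively. So $\operatorname{Tr}(\Pi_{a,s}\rho_*)\ge1/d$ whenever $\Pi_{a,s}\ne0$. This proves (a).

We have $\rho_*=d^{-2n}\sum_wA_w$ and $A_v^\circ=(d+1)A_v-d\rho_*$. Hence $\{A_v\}$ is a basis, in which each $A_v^\circ$ has coefficients of $\ell_1$-norm at most $2d+1$. Together with (14), this gives the bound on $\nu$.

Finally, the $A_v$ are Hermitian, have unit trace and satisfy $T_aA_vT_a^\dagger=A_{v+a}$. These properties give reality, standardization and Pauli covariance. Traciality holds with the effect functions $v\mapsto\operatorname{Tr}(YA_v)$. $\Box$

*Proof of Theorem 1.* For odd $d$, part (i) follows from $\nu\geq 1$. For even $d$, it is Theorem 2 with $\epsilon=1$ and $\ell=o(n^2)$. Part (ii) is Theorem 3. $\Box$

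### 5.2 Size vs. negativity

Theorem 2 allows the negativity to decrease by a factor $2^{O(\sqrt{\log N})}$ as the phase space grows. For qubits, such a decrease can be achieved.

**Theorem 4.** *For $d=2$ and every integer $0\le k\le n/2$, there is a phase space of size at most $(n^2+n)\,2^{k^2+4n}$ on which all stabilizer states have $\nu(\psi)\le2^{n/2-k}$.*

The construction uses ordered products of $X$ and $Z$, as does the rebit Wigner function [20].

*Proof of Theorem 4.* Split the qubits into blocks of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and let $P_a=X(x_1)Z(z_1)\otimes Z(z_2)X(x_2)$. Then

$$P_aP_{a'}=(-1)^{\theta(a,a')}P_{a+a'},\qquad\theta(a,a')=z_1\cdot x_1'+x_2\cdot z_2'\bmod2 .$$

The operators $D_a=i^{\theta(a,a)}P_a$ form a gauge. For qubits, the basis (13) already satisfies (a), because its effect functions take the values $0$ and $1$.

On a Lagrangian $L$, the form $\theta$ is symmetric. For $a\in L$ and $a'$ in the radical of $\theta|_L$, we have $D_{a+a'}=D_aD_{a'}$. Call $L$ *good* if $\theta|_L$ has rank at most $n-2k$. By (14) and Lemma 4, the eigenstates of a good Lagrangian have negativity at most $2^{n/2-k}$.

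For $L=\{(x,Mx)\}$ with $M$ symmetric, the off-diagonal blocks of $M$ cancel in $\theta|_L$. Its rank is therefore $\operatorname{rank}M_{11}+\operatorname{rank}M_{22}$. A random symmetric $j\times j$ matrix has rank $j-k$ with probability at least $2^{-(j-k)-k(k+1)/2}$. Indeed, it suffices that the first $j-k$ diagonal pivots equal one and that the remaining Schur complement vanishes.

So at least a fraction $2^{-n-k^2}$ of these $2^{n(n+1)/2}$ Lagrangians is good. There are $\prod_{j=1}^n(2^j+1)\le2^{n(n+1)/2+n}$ Lagrangians in total, and thus at least a fraction $2^{-2n-k^2}$ of all Lagrangians is good.

Take the union of $(n^2+n)2^{k^2+2n}$ independent random Clifford conjugates of the basis (13). A given Lagrangian is good for none of them with probability at most $e^{-n^2-n}$. By the union bound, some choice serves all Lagrangians. $\Box$

## 6 Hidden variable models

Lemma 2 also constrains models that have no linear structure. Consider a set of $N$ hidden states. Each stabilizer state is assigned a probability distribution on this set. Each hidden state is assigned an outcome distribution for every Pauli observable. We say that the model has *advantage* $\delta>0$ if, whenever the quantum outcome of a single Pauli measurement is certain, the model returns it with probability at least $(1+\delta)/2$.

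**Corollary 1.** *For even $d$, every model with advantage $\delta\ge2^{-(n-1)/2}$ satisfies*

$$\log(3N)\ge\tfrac18\big(n-1-2\log(1/\delta)\big)^2 .$$

*Proof of Corollary 1.* For each $P\in\{I,X,Y,Z\}^{\otimes n}$, choose a qudit Pauli observable $T$ and a phase $\zeta$ with $T\iota_2=\zeta\,\iota_2P$. Let $f_v(P)$ be the probability of the eigenvalue $\zeta$ minus that of $-\zeta$, when $T$ is measured in the hidden state $v$. Then $A_v=2^{-n}\sum_Pf_v(P)P$ is Pauli-bounded.

The average of $\langle\psi_q|A_v|\psi_q\rangle$ over the distribution assigned to $\iota_2\psi_q$ is at least $\delta$. Hence $\delta^t\le\sum_v\langle\psi_q|A_v|\psi_q\rangle^t$ for every $q$ and even $t$. Average over $q$, apply (4), and choose $t$ as in the proof of Theorem 2 with $\epsilon=1$. This gives $\log(1/\delta)\ge(n-1)/2-\sqrt{2\log(3N)}$, and the claim follows. $\Box$

In odd dimension, by contrast, $2n\log d$ bits suffice for $\delta=1$ [5].

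**Corollary 2.** *Suppose that joint outcomes are assigned to some of the $n$-qubit Lagrangians, such that any two agree on their common observables. Then the fraction of Lagrangians that receive an outcome is at most $5\cdot2^{\,n-(n+1)^2/8}$.*

*Proof of Corollary 2.* Let $f(P)=\pm1$ be the value assigned to $P$, with $f(P)=0$ if there is none. The operator $A=2^{-n}\sum_Pf(P)P$ is Pauli-bounded. Each assigned outcome is a stabilizer state $\psi$ with $\langle\psi|A|\psi\rangle=1$.

Apply (4) to a uniformly random stabilizer state, with an even $t$ such that $|t-(n+1)/2|\le1$. The assigned states form a fraction of at most $3\sqrt2\cdot2^{-(n+1)^2/8}$ of all stabilizer states. Each Lagrangian has $2^n$ eigenstates, which gives the claim. $\Box$

## 7 Discussion

We have asked how far a Wigner function in even dimension must be from representing stabilizer states positively. On phase spaces of size $2^{o(n^2)}$, the optimal worst-case negativity is $2^{\eta(d)n+o(n)}$. Giving up Pauli covariance or linear independence does not improve the exponent.

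For qubits, this limits the use of negativity as an indicator of magic. In the orthogonal basis (13), the Cauchy–Schwarz inequality bounds the negativity of *every* state by $2^{n/2}$. By Theorem 2, almost all stabilizer states reach this exponent, and no phase space of size $2^{o(n^2)}$ lowers it. The statement concerns a fixed representation. One adapted to a given stabilizer state can represent that state positively [21].

The constructions suggest why the dimension eight is special. For $8\nmid d$, Eq. (15) says that the multiplication phases can be removed whenever one argument lies in $2E$. Only the binary quotient $L/(L\cap 2E)$ then contributes to the negativity. For $8\mid d$, the subgroup $2E$ itself labels anticommuting operators, such as $X^{d/4}$ and $Z^2$, and the exponent doubles.

Two quantitative questions remain open. First, Theorem 2 is informative only for large $n$. For qubit operator bases, its bound exceeds one from $n=19$ on, and below that we have only the qualitative Observation 1. Second, for even $n$, the smallest qubit phase space on which all stabilizer states are non-negative has between $2^{n^2/8-O(n)}$ and $2^{n^2/4+O(n)}$ points, by Theorems 2 and 4. We have not determined the constant in this exponent.

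## References

[1] S. Bravyi and A. Kitaev, Phys. Rev. A **71**, 022316 (2005).

[2] V. Veitch, C. Ferrie, D. Gross and J. Emerson, New J. Phys. **14**, 113011 (2012).

[3] A. Mari and J. Eisert, Phys. Rev. Lett. **109**, 230503 (2012).

[4] H. Pashayan, J. J. Wallman and S. D. Bartlett, Phys. Rev. Lett. **115**, 070501 (2015).

[5] D. Gross, J. Math. Phys. **47**, 122107 (2006).

[6] H. Zhu, Phys. Rev. Lett. **116**, 040501 (2016).

[7] D. Schmid, H. Du, J. H. Selby and M. F. Pusey, Phys. Rev. Lett. **129**, 120403 (2022).

[8] R. Raussendorf, C. Okay, M. Zurel and P. Feldmann, *The role of cohomology in quantum computation with magic states*, Quantum **7**, 979 (2023); arXiv:2110.11631.

[9] M. Howard and E. Campbell, Phys. Rev. Lett. **118**, 090501 (2017).

[10] R. Raussendorf, J. Bermejo-Vega, E. Tyhurst, C. Okay and M. Zurel, Phys. Rev. A **101**, 012350 (2020).

[11] A. Karanjai, J. J. Wallman and S. D. Bartlett, *Contextuality bounds the efficiency of classical simulation of quantum processes*, arXiv:1802.07744.

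[12] R. Anselm, M. Ding, D. Gilboa and S. Grewal, *Optimal and verifiable quantum advantages in communication complexity*, arXiv:2610.05585, Appendix A.

[13] L. Bankston, *Hidden variables for Pauli measurements*, arXiv:2212.09933.

[14] G. Nebe, E. M. Rains and N. J. A. Sloane, Des. Codes Cryptogr. **24**, 99 (2001).

[15] D. Gross, S. Nezami and M. Walter, Commun. Math. Phys. **385**, 1325 (2021).

[16] M. Christ, *The optimal constants in Hölder–Brascamp–Lieb inequalities for discrete Abelian groups*, arXiv:1307.8442.

[17] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977).

[18] R. W. Spekkens, Phys. Rev. Lett. **101**, 020401 (2008).

[19] J. Zak, Phys. Rev. Lett. **19**, 1385 (1967).

[20] N. Delfosse, P. Allard Guerin, J. Bian and R. Raussendorf, Phys. Rev. X **5**, 021003 (2015).

[21] A. B. Klimov, C. Muñoz and I. Sainz, *Optimized discrete Wigner representations and non-stabilizerness in qubit systems*, arXiv:2610.10471.

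[22] Y. Geng and C. Nair, IEEE Trans. Inf. Theory **60**, 2087 (2014).

## A Proof of Lemma 1

The lemma is due to Christ [16]. The proof below uses a standard doubling argument for entropy inequalities; see for example [22].

*Proof of Lemma 1.* For a random variable $\tau$ on $G$, let $F(\tau)=H(\tau)-\frac12\sum_iH(\pi_i\tau)$, where $H$ is the Shannon entropy. By compactness, $F$ attains its maximum $F_*$ at some $\tau$. After a translation, we may assume that the support of $\tau$ contains $0$.

Let $\tau'$ be an independent copy of $\tau$, and let $\sigma=\tau+\tau'$. Then

$$2H(\tau)=H(\sigma)+H(\tau|\sigma),$$

$$2H(\pi_i\tau)=H(\pi_i\sigma)+H(\pi_i\tau|\pi_i\sigma)\ge H(\pi_i\sigma)+H(\pi_i\tau|\sigma).$$

Each conditional distribution of $\tau$ given $\sigma$ has $F\le F_*$. Hence $2F_*\le F(\sigma)+F_*$, so $\sigma$ is also a maximizer. By iteration, so is the sum of $2^k$ independent copies of $\tau$. These sums converge to the uniform distribution on the subgroup generated by the support of $\tau$. By continuity, $F_*\le\log K$.

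Now let $m=1$, and assume that $S=\sum_g\prod_if_i(\pi_ig)$ is positive. Let $\tau$ have the distribution $S^{-1}\prod_if_i(\pi_ig)$. Gibbs' inequality gives $\mathbb E\log f_i(\pi_i\tau)\le\log\|f_i\|_2-\frac12H(\pi_i\tau)$. Therefore

$$\log S=H(\tau)+\sum_i\mathbb E\log f_i(\pi_i\tau)\le F_*+\sum_i\log\|f_i\|_2 ,$$

which is the claim for $m=1$.

For $m>1$, apply this case to the sum over the first component of $g$, with the other components fixed. This produces one factor of $K$ and replaces each $f_i$ by its $\ell_2$-norm in the first variable. The new functions on $G_i^{m-1}$ have the same norms as the $f_i$, so the claim follows by induction on $m$. $\Box$
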